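# Sequential Change Diagnosis with Uniform Isolation Control: The Optimal Delay up to a Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** A change in the distribution of a data stream is to be detected, and the post-change distribution is to be identified among finitely many alternatives. The mean time to false alarm must be at least $1/\alpha$, and the conditional probability of false isolation must be at most $\beta$ at every change-point. Assuming only finite Kullback–Leibler divergences, the optimal Lorden delay is determined to first order as $\alpha,\beta\to0$ at arbitrary rates. It is attained, simultaneously for all alternatives, by a recursive modification of the Adaptive Matrix CuSum. A second procedure is optimal up to an additive constant for all $\alpha\le\beta$, and for all $\alpha,\beta$ under a second-moment condition. The optimal delay can contain a term of order $\log|\log\beta|$. A conjecture of Warner and Fellouris on uniform isolation control is also proved.

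## I. Introduction

Sequential change detection asks for an alarm soon after the distribution of a data stream changes, and rarely before. When both distributions are known, the CuSum rule of Page [1] minimizes the worst-case delay of Lorden [2] for a given mean time to false alarm [3]. In *sequential change diagnosis*, the post-change distribution is one of several candidates and the alarm must name it.

One line of work places a prior on the change-point [4], [5]. The other, to which this paper belongs, begins with the Generalized CuSum [6] and includes the recursive Matrix CuSum [7]. These two schemes control Lorden's delay, but their isolation guarantees concern a change at time zero. Later changes were treated in [8], for errors within a window after the change, and in [9], for change-points within a finite horizon. Nikiforov [10] proposed the Vector CuSum to control false isolation at every change-point, and gave in [11] a first-order lower bound for a Pollak-type delay. As observed in [12], the proof in [10] does not account for the conditioning on the absence of a false alarm.

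The closest works are two papers of Warner and Fellouris. In [12] they introduce the Adaptive Matrix CuSum and prove its first-order optimality under three restrictions:

- False isolation is controlled only on a certain set of change-points, which they conjecture can be taken to be all of them.
- The log-likelihood ratios between alternatives have exponential moments before the change.
- The tolerances are tied by $|\log\beta|=o(|\log\alpha|)$ and $\log|\log\alpha|-|\log\beta|\to-\infty$.

In [13] they cover all change-points for the min-CuSum, but only for independent channels with a single fault, and with $\alpha$ vanishing sufficiently faster than $\beta$. A score-based analogue appears in [14]. Optimality up to a constant is known for multichannel detection without isolation [15].

Our first goal is to remove all three restrictions. Let $I_i$ be the divergence of the $i$th alternative from the pre-change distribution, and $I_i^*$ its smallest divergence from another alternative. We show that the optimal delay under the $i$th alternative satisfies

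$$\mathcal J_i^*(\alpha,\beta)\sim\max\left\{\frac{|\log\alpha|}{I_i},\ \frac{|\log\beta|}{I_i\wedge I_i^*}\right\}\tag{1}$$

however $\alpha$ and $\beta$ go to $0$. An explicit recursive scheme with two thresholds attains (1) for every $i$ (Theorem 4).

Our second goal is to go beyond first order. We characterize $\mathcal J_i^*(\alpha,\beta)$ up to an additive constant, uniformly in $\alpha$ and $\beta$, and construct a procedure that attains it (Theorem 5). When one constraint dominates, the expansion is explicit and the first scheme already attains it (Theorem 6). Our last goal is to prove the conjecture of [12] (Theorem 1).

Several tools are borrowed. The adaptive reset is from [12], and the reduction to one-sided tests is from [2]. Summing over the change-point of a rival hypothesis is natural in Bayesian diagnosis [4], [5]. Our lower bound uses the Shiryaev–Roberts summation over change-points [16] and, in the spirit of [17], a change-point that depends on the past. Lyapunov bounds for conditioned processes are standard in the theory of quasi-stationarity [18].

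Section II states the problem, Section III defines the procedures, Section IV contains the results, and Section V concludes. The longer proofs are in Appendices A–F.

Throughout, $[K]=\{1,\dots,K\}$, $x^\pm=\max\{\pm x,0\}$ and $x\wedge y=\min\{x,y\}$. Inequalities between vectors are coordinatewise, and $\mathbf 1$ is the vector of ones. The letters $C$ and $\gamma$ denote positive constants that may change from line to line. They depend only on the densities, and on $\epsilon$ where one appears.

## II. Problem Statement

The observations $X_1,X_2,\dots$ are independent and generate the filtration $(\mathcal F_n)$. Under $\mathbb P_{\nu,i}$ they have density $f$ up to time $\nu\ge0$ and density $g_i$ afterwards, where $i\in[K]$ and $K\ge2$. We write $\mathbb P_i=\mathbb P_{0,i}$, and $\mathbb P_\infty$ for the law without a change.

A procedure is a stopping time $T\ge1$ together with an $\mathcal F_T$-measurable decision $D\in[K]$. It belongs to $\mathcal C(\alpha,\beta)$ if

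$$\mathbb E_\infty[T]\ge1/\alpha,\qquad \mathbb P_{\nu,j}(D\ne j,\,T>\nu)\le\beta\,\mathbb P_\infty(T>\nu)\quad\text{for all }j\in[K],\ \nu\ge0.\tag{2}$$

This is the class $\mathcal C(\alpha,\beta,\mathbb N_0)$ of [12]. Lorden's delay and its optimal value are

$$\mathcal J_i[T]=\sup_{\nu\ge0}\operatorname{esssup}\mathbb E_{\nu,i}[(T-\nu)^+\mid\mathcal F_\nu],\qquad \mathcal J_i^*(\alpha,\beta)=\inf_{(T,D)\in\mathcal C(\alpha,\beta)}\mathcal J_i[T].$$

### A. Assumptions

Let $\ell_i(n)=\log(g_i/f)(X_n)$ and $\ell_{ij}(n)=\log(g_i/g_j)(X_n)$. Their sums over the times $k+1,\dots,n$ are denoted by $Z_i(k,n)$ and $Z_{ij}(k,n)$. We always assume that

$$I_i=\mathbb E_i[\ell_i(1)]\quad\text{and}\quad I_{ij}=\mathbb E_i[\ell_{ij}(1)]$$

are positive and finite for $i\ne j$, and we set $I_i^*=\min_{j\ne i}I_{ij}$. The $g_i$ then have a common support, outside which we put $\ell_i=-\infty$ and $\ell_{ij}=0$. Where stated, we also assume

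$$\mathbb E_i[\ell_i(1)^2+\ell_{ij}(1)^2]<\infty\quad\text{for all }i\ne j.\tag{3}$$

## III. Diagnosis Procedures

### A. A family of procedures

The CuSum statistics are $Y_i(n)=(Y_i(n-1)+\ell_i(n))^+$, with $Y_i(0)=0$. Given further statistics $W_{ij}$ and thresholds $b,h>0$, let

$$\tau_i=\inf\{n\ge1:Y_i(n)\ge b,\ W_{ij}(n)\ge h\text{ for all }j\ne i\},\qquad \tau=\min_i\tau_i,\qquad\hat\tau\in\arg\min_i\tau_i.\tag{4}$$

This is the family studied in [12]. The Vector CuSum has $W_{ij}=Y_i-Y_j$. The Adaptive Matrix CuSum has $W_{ij}=Y'_{ij}$, where $Y'_{ij}(0)=0$ and

$$Y'_{ij}(n)=(Y'_{ij}(n-1)+\ell_{ij}(n))^+\,\mathbb 1\{Y_i(n)>0\}.$$

For the two new procedures below we always take $b\ge h\ge2$.

### B. The Damped Matrix CuSum

This is the member of (4) with $W_{ij}(0)=-\log b$ and

$$e^{-W_{ij}(n)}=\begin{cases}\min\left\{b,\ e^{-W_{ij}(n-1)-\ell_{ij}(n)}+e^{-Y_i(n)}\right\},&Y_i(n)>0,\\ b,&Y_i(n)=0.\end{cases}\tag{5}$$

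Deleting the term $e^{-Y_i(n)}$ would give $W_{ij}=Y'_{ij}-\log b$. That term accounts for the possibility that a change to $g_j$ occurs at time $n$. It prevents evidence for $g_i$ against $g_j$ from accumulating without evidence for $g_i$ against $f$.

### C. A one-sided test and a benchmark

Fix $i$, and consider positive vectors with one coordinate $0$ and one coordinate for each $j\ne i$. Starting from $\phi$ at time $k$, run the linear recursion

$$s_0\leftarrow s_0e^{-\ell_i(n)},\qquad\text{then}\qquad s_j\leftarrow s_je^{-\ell_{ij}(n)}+s_0.\tag{6}$$

Its value $s^\phi(k,n)$ at time $n$ is

$$s^\phi_0(k,n)=\phi_0e^{-Z_i(k,n)},\qquad s^\phi_j(k,n)=\phi_je^{-Z_{ij}(k,n)}+\phi_0\sum_{m=k+1}^ne^{-Z_i(k,m)-Z_{ij}(m,n)}.\tag{7}$$

With $q=(e^{-b},e^{-h},\dots,e^{-h})$, define

$$N_i(\phi)=\inf\{n\ge1:s^\phi(0,n)\le q\},\qquad V_i(\phi)=\mathbb E_i[N_i(\phi)].$$

The function $V_i$ is nondecreasing, and it is finite by Lemma 4 in Appendix A.

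Let $H=\lfloor h/2\rfloor$. Let $\phi^{j,t,w}$ be the vector whose coordinate $j$ is $w$ and whose other coordinates are $e^{-t}$. Our benchmark is

$$v_i=\max_{j\ne i}\ \inf_\pi\ \max_{0\le t\le H}V_i(\phi^{j,t,1/\pi_t}),\tag{8}$$

where $\pi$ ranges over the positive probability vectors on $\{0,\dots,H\}$. It involves only expected passage times under $\mathbb P_i$.

Wald's identity gives $V_i(\phi)\ge(b+\log\phi_0)/I_i$ and $V_i(\phi)\ge(h+\log\phi_j)/I_{ij}$. Taking $t=0$ in (8), or a $t$ with $\pi_t\le1/(H+1)$, we obtain

$$v_i\ge V_i(\mathbf 1)\ge\frac b{I_i},\qquad v_i\ge\frac{h+\log(h/2)}{I_i^*}.\tag{9}$$

### D. The equalized procedure

At time $k$, the *leader* is the index of the largest $Y_l(k)$, with ties broken by the smallest index. Let $\Delta(k)$ be the gap between the two largest CuSum statistics. The *level* is $t(k)=H\wedge\lfloor\Delta(k)/4\rfloor$.

For each $i\ne j$, choose $\pi$ within $1$ of the infimum in (8), and set

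$$w^{ij}_t=(1/\pi_t)\wedge(H+1)\quad\text{for }t<H,\qquad w^{ij}_H=b.$$

The *restart vector* for $i$ is $\phi^{(i)}(k)=\mathbf 1$ if the leader is $i$. If the leader is $j\ne i$, it is $\phi^{j,t,w^{ij}_t}$ with $t=t(k)$. Thus, when recent data favor $g_j$, it asks for more evidence against $g_j$ and less against the other hypotheses. Let $\bar v_i$ be the maximum of $V_i$ over $\mathbf 1$ and the vectors $\phi^{j,t,w^{ij}_t}$.

The procedure keeps one vector $s^{(i)}$ for each $i$, started at $\phi^{(i)}(0)$. At each time $n$ it does the following.

1. Update every $s^{(i)}$ by (6).
2. If $s^{(i)}\le q$ for some $i$, stop and declare the smallest such $i$.
3. Otherwise, replace $s^{(i)}$ by $\phi^{(i)}(n)$ for every $i$ with $V_i(s^{(i)})>\bar v_i$.

We set $V_i=\infty$ at a vector with an infinite coordinate. This procedure is recursive, but unlike (5) it requires the off-line computation of the functions $V_i$.

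## IV. Performance Analysis

### A. Conditioning on no false alarm

**Lemma 1.** *Let $(F_n)$ be nonnegative and adapted. Suppose that, for some $\kappa'\in(0,1)$ and $M>0$,*

$$F_0\le M,\qquad\mathbb E_\infty[F_n\mid\mathcal F_{n-1}]\le\kappa'F_{n-1}+(1-\kappa')M.$$

*Let $T\ge1$ be a stopping time with $F_T\ge z>M$ on $\{T<\infty\}$. Then, for all $n\ge0$,*

$$\mathbb E_\infty[F_n\mid T>n]\le M,\qquad\mathbb P_\infty(T=n+1\mid T>n)\le M/z.$$

*Proof.* Suppose that the first bound holds at $n$, as it does at $0$. Then $\mathbb E_\infty[F_{n+1}\mid T>n]\le M$, so $p=\mathbb P_\infty(T=n+1\mid T>n)\le M/z<1$. Hence $\mathbb E_\infty[F_{n+1}\mid T>n+1]\le(M-pz)/(1-p)\le M$. ∎

**Theorem 1.** *Consider either the Vector CuSum, or the Adaptive Matrix CuSum under the assumption of [12] that every $\mathbb E_\infty[e^{\theta\ell_{ij}(1)}]$ is finite for $\theta$ near $0$. There are $\theta\in(0,1)$ and $C$ such that, for all $b,h>0$, $i\ne j$, and $\nu$ with $\mathbb P_\infty(\tau>\nu)>0$,*

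$$\mathbb P_\infty(W_{ij}(\nu)\ge x\mid\tau>\nu)\le Ce^{-\theta x},\qquad0<x\le h,$$

$$\mathbb P_{\nu,j}(\hat\tau=i\mid\tau>\nu)\le Ce^{-\theta h}+e^{-h}\,\mathbb E_{\nu,j}[\tau-\nu\mid\tau>\nu].$$

*Proof.* Appendix B.

In the notation of [12], the first bound says that $N_{\boldsymbol C}=\mathbb N_0$ for a suitable $\boldsymbol C$, which is the conjecture made there. The exponent $\theta$ may be small, so this does not yield (1).

### B. Delay analysis

**Lemma 2.** *Let $\phi^*=(1,b,\dots,b)$.*

*(i) The Damped Matrix CuSum satisfies $\mathcal J_i[\tau]=\mathbb E_i[\tau]$ and, for every $\epsilon\in(0,1)$,*

$$\mathcal J_i[\tau]\le(1-\epsilon)^{-2}\max\left\{\frac b{I_i},\frac{h+\log b}{I_i\wedge I_i^*}\right\}+C.$$

*Under (3), it also satisfies $\mathcal J_i[\tau]\le V_i(\phi^*)+C$.*

*(ii) The equalized procedure satisfies $\mathcal J_i[T]\le v_i+C$.*

*Both delays are at most $Cb$.*

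*Proof.* Appendix C.

### C. False alarm and false isolation control

**Theorem 2.** *There are $h_0\ge2$ and $C_0\ge1$ such that, whenever $b\ge h\ge h_0$, the Damped Matrix CuSum and the equalized procedure both satisfy*

$$\mathbb E_\infty[T]\ge e^b/C_0,\qquad\max_j\sup_{\nu\ge0}\mathbb P_{\nu,j}(D\ne j\mid T>\nu)\le C_0e^{-h}.$$

*Proof.* Appendix D.

From now on we fix $A=\max\{h_0,\log C_0\}$ and use the thresholds

$$b=|\log(\alpha\wedge\beta)|+A,\qquad h=|\log\beta|+A.\tag{10}$$

Both procedures then belong to $\mathcal C(\alpha,\beta)$ for all $\alpha,\beta\in(0,1)$.

### D. A universal lower bound

Set $\mathcal R=0$ if $\alpha\le\beta$, and otherwise

$$\mathcal R=\max_{i\ne j}\mathbb E_i\big[(h\wedge\ell_j^-(1))\,(1+\ell_j^-(1))\big].$$

Since $\ell_j=\ell_i-\ell_{ij}$ is $\mathbb P_i$-integrable, dominated convergence gives $\mathcal R=o(h)$ as $h\to\infty$. Under (3), $\mathcal R$ is bounded.

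**Theorem 3.** *For all $\alpha,\beta\in(0,1)$ and $i\in[K]$,*

$$\mathcal J_i^*(\alpha,\beta)\ge v_i-C(1+\mathcal R).$$

*Proof.* Appendix E.

### E. Asymptotic optimality

**Theorem 4.** *As $\alpha,\beta\to0$ at arbitrary rates, (1) holds for every $i\in[K]$. The Damped Matrix CuSum with thresholds (10) belongs to $\mathcal C(\alpha,\beta)$ and satisfies $\mathcal J_i[\tau]\sim\mathcal J_i^*(\alpha,\beta)$ for every $i\in[K]$.*

*Proof.* By Theorem 3 and (9), $\mathcal J_i^*\ge\max\{b/I_i,h/I_i^*\}-o(b)$. Since $h\le b$ and $\log b=o(b)$, Lemma 2(i) gives the matching upper bound. By (10), this maximum is asymptotic to the right side of (1). ∎

**Theorem 5.** *The equalized procedure with thresholds (10) belongs to $\mathcal C(\alpha,\beta)$. For all $0<\alpha\le\beta<1$ and $i\in[K]$,*

$$v_i-C\le\mathcal J_i^*(\alpha,\beta)\le\mathcal J_i[T]\le v_i+C.$$

*Under (3), the same holds for all $\alpha,\beta\in(0,1)$.*

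*Proof.* Combine Lemma 2(ii) with Theorems 2 and 3. ∎

**Theorem 6.** *Assume (3) and fix $i$. The Damped Matrix CuSum with thresholds (10) satisfies $\mathcal J_i[\tau]\le\mathcal J_i^*(\alpha,\beta)+C\log h$ for all $\alpha,\beta\in(0,1)$. Moreover, let $\alpha,\beta\to0$ and put*

$$\lambda=\frac{|\log(\alpha\wedge\beta)|/I_i}{|\log\beta|/I_i^*}.$$

*(i) If $\liminf\lambda>1$, then $\mathcal J_i[\tau]$ and $\mathcal J_i^*(\alpha,\beta)$ both equal*

$$\frac{|\log(\alpha\wedge\beta)|}{I_i}+O(1).$$

*(ii) If $\limsup\lambda<1$ and $I_{ij}=I_i^*$ for only one $j$, then both equal*

$$\frac{|\log\beta|+\log|\log\beta|}{I_i^*}+O(1).$$

*Proof.* Appendix F.

**Remark.** In the single-fault multichannel problem of [13], $I_i^*>I_i$, so case (i) applies at all rates. For $f=\mathcal N(0,1)$, $g_1=\mathcal N(1,1)$, $g_2=\mathcal N(3/2,1)$ and $\alpha=\beta$, case (ii) gives $\mathcal J_i^*=8(|\log\beta|+\log|\log\beta|)+O(1)$ for both $i$.

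**Remark.** The iterated logarithm has a simple interpretation. After a change to $g_j$, the procedure must wait for a time of order at least $|\log\beta|$. Lorden's criterion obliges it to be ready for a change to $g_i$ at each of these instants, and each one adds to the probability of false isolation.

## V. Conclusion

The problem posed in [12] has the first-order solution (1) for all change-points and all rates, with no assumption beyond finite divergences. The optimal delay is also determined up to a constant. We do not know whether this last statement can be extended to $\alpha>\beta$ without (3), or whether a procedure as simple as (5) attains it when several constraints are tied.

## Appendix A: Properties of the One-Sided Test

Let $\kappa<1$ be the largest of the numbers $\int\sqrt{fg_i}$ and $\int\sqrt{g_ig_j}$, $i\ne j$. Then

$$\mathbb E_\infty e^{\ell_i(1)/2},\quad\mathbb E_ie^{-\ell_i(1)/2},\quad\mathbb E_ie^{-\ell_{ij}(1)/2},\quad\mathbb E_je^{\ell_{ij}(1)/2}\quad\text{are all at most }\kappa.$$

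Let $\mu=\min_i(I_i\wedge I_i^*)$. When the observations after $k$ lie in the common support, define

$$G_{ij}(k,n)=-\log\sum_{m=k}^ne^{-Z_i(k,m)-Z_{ij}(m,n)},\qquad\Gamma_i(k,n)=\min_{j\ne i}G_{ij}(k,n),$$

$$\Lambda_i(k)=\sup\{n\ge0:\Gamma_i(k,k+n)\le\mu n/2\}.$$

The terms $m=n$ and $m=k$ show that $G_{ij}\le Z_i$ and $G_{ij}\le Z_{ij}$. By (7),

$$s^\phi(k,n)\le e^{-\Gamma_i(k,n)}\phi\quad\text{if }\phi_0\le\phi_j\text{ for all }j.\tag{11}$$

Splitting the sum at $k$ gives

$$G_{ij}(0,n)\ge G_{ij}(0,k)+\Gamma_i(k,n).\tag{12}$$

**Lemma 3.**

*(a) $\mathbb E_ie^{-\Gamma_i(0,n)/2}\le K(n+1)\kappa^n$.*

*(b) Call $I_i$, $I_{ij}$ and $I_i\wedge I_{ij}$ the rates of $Z_i$, $Z_{ij}$ and $G_{ij}$. If $Z$ is one of these processes and $I$ is its rate, then $\mathbb P_i(Z(0,n)\le(1-\epsilon)In)\le Ce^{-\gamma n}$ for $\epsilon\in(0,1)$. In particular, $\mathbb P_i(\Lambda_i(0)\ge n)\le Ce^{-\gamma n}$.*

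*(c) Suppose that the observations after $k_0$ have density $g_i$. Let $(y_n)$ be adapted, with $y_n-y_k\ge\Gamma_i(k,n)$ for $n\ge k\ge k_0$. Given $\mathcal F_{k_0}$, the expected number of $n\ge k_0$ for which $y_n$ lies in a given interval of length $d$ is at most $C(1+d)$.*

*Proof.* For $\theta\in(0,1]$, subadditivity of $x^\theta$ gives

$$\mathbb E_ie^{-\theta G_{ij}(0,n)}\le\sum_{m=0}^n\big(\mathbb E_ie^{-\theta\ell_i(1)}\big)^m\big(\mathbb E_ie^{-\theta\ell_{ij}(1)}\big)^{n-m}.$$

Taking $\theta=1/2$ proves (a). The two transforms are finite on $[0,1]$, with right derivatives $-I_i$ and $-I_{ij}$ at $0$. Markov's inequality with a small $\theta$ then proves (b).

For (c), let $\sigma$ be the first visit to the interval. Any later visit $n$ has $\Gamma_i(\sigma,n)\le d$, so $n-\sigma\le\Lambda_i(\sigma)+2d/\mu$. Given $\mathcal F_\sigma$, the variable $\Lambda_i(\sigma)$ has the $\mathbb P_i$-law of $\Lambda_i(0)$. ∎

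**Lemma 4.** *Work under $\mathbb P_i$.*

*(a) If $s^\phi(0,\sigma)\le e^\xi q$ with $\xi\ge0$, then $s^\phi(0,n)\le q$ for all $n>\sigma+\Lambda_i(\sigma)+2\xi/\mu$. Hence, if $\sigma$ is a finite stopping time and $\xi$ is any such random variable,*

$$V_i(\phi)\le\mathbb E_i\sigma+C(1+\mathbb E_i\xi).$$

*(b) $V_i(e^x\phi)\le V_i(\phi)+C(1+x)$ for $x\ge0$.*

*(c) If $\phi\le b\mathbf 1$, then $N_i(\phi)\le\Lambda_i(0)+Cb$.*

*(d) If $\phi'\le b\mathbf 1$, $\phi'\le(2b/h)\phi$ and $\phi'_0=\phi_0\ge e^{-b/2}$, then $V_i(\phi')\le V_i(\phi)+C$.*

*Proof.* Since $b\ge h$, (11) applies to $q$. By linearity, $s^\phi(0,n)\le e^{\xi-\Gamma_i(\sigma,n)}q$, which proves (a). For (b), take $\sigma=N_i(\phi)$ and $\xi=x$. For (c), take $\sigma=0$ and $\xi=b+\log b$.

For (d), apply (a) to $\phi'$ with $\sigma=N_i(\phi)$, and let $n_0=2(h+\log b)/\mu$. We may always take $\xi=\log(2b/h)$. If $\sigma>n_0\ge\Lambda_i(0)$, then

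$$s_j^{\phi'}(0,\sigma)\le s_j^\phi(0,\sigma)+be^{-Z_{ij}(0,\sigma)}\le2e^{-h},$$

so we may take $\xi=\log2$. Because $Z_i(0,\sigma)\ge b/2$, Markov's inequality gives $\mathbb P_i(\sigma\le n_0)\le2n_0\mathbb E_i[\ell_i^+(1)]/b$. Also $\mathbb P_i(\Lambda_i(0)>n_0)\le Cb^{-\gamma}$. Therefore

$$\mathbb E_i\xi\le\log2+C\log(2b/h)\left(\frac{h+\log b}b+b^{-\gamma}\right)\le C.\qquad∎$$

## Appendix B: Proof of Theorem 1

The CuSum recursion gives

$$\mathbb E_\infty[e^{Y_i(n)/2}\mid\mathcal F_{n-1}]\le1+\kappa e^{Y_i(n-1)/2}.\tag{13}$$

For the Vector CuSum, take $\theta=1/2$ and $F_n=\sum_ie^{Y_i(n)/2}$.

For the Adaptive Matrix CuSum, dominated convergence provides $\theta\in(0,1)$ with $\kappa_1=\max_{i\ne j}\mathbb E_\infty e^{\theta\ell_{ij}(1)+\ell_i(1)/2}<1$. Put $F_{ij}=e^{\theta Y'_{ij}+Y_i/2}$. Distinguishing the cases $Y_i(n)=0$, $Y_i(n)>0=Y'_{ij}(n)$ and $Y'_{ij}(n)>0$, we get

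$$F_{ij}(n)\le1+e^{(Y_i(n-1)+\ell_i(n))/2}+F_{ij}(n-1)e^{\theta\ell_{ij}(n)+\ell_i(n)/2}.$$

Take $F=\sum_{i\ne j}(F_{ij}+Be^{Y_i/2})$ with $B=2/(1-\kappa)$. Since $(1+B)\kappa\le B(1+\kappa)/2$,

$$\mathbb E_\infty[F_n\mid\mathcal F_{n-1}]\le\max\{\kappa_1,(1+\kappa)/2\}\,F_{n-1}+C.$$

In both cases $F$ satisfies the drift condition of Lemma 1 with some $M$ independent of $b$ and $h$. Also $F\ge e^{\theta W_{ij}}$, so $F_\tau\ge e^{\theta h}$. If $e^{\theta h}\le M$, both claims are trivial with $C=M$. Otherwise Lemma 1 gives $\mathbb E_\infty[e^{\theta W_{ij}(\nu)}\mid\tau>\nu]\le M$, and the first claim follows.

Both statistics satisfy $W_{ij}(n)\le(W_{ij}(n-1)+\ell_{ij}(n))^+$. So on $\{\hat\tau=i,\tau>\nu\}$, either $W_{ij}(\nu)+\sup_nZ_{ij}(\nu,n)\ge h$, or $\sup_nZ_{ij}(k,n)\ge h$ for some $k$ with $\nu<k<\tau$. By Ville's inequality under $\mathbb P_{\nu,j}$, the first event has conditional probability at most $1\wedge e^{W_{ij}(\nu)-h}\le e^{\theta(W_{ij}(\nu)-h)}$. The second has probability at most $e^{-h}\sum_{k>\nu}\mathbb P_{\nu,j}(\tau>k)$. This proves the second claim. ∎

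## Appendix C: Proof of Lemma 2

*(i)* The recursions for $Y_i$ and $W_{ij}$ are nondecreasing in the previous state, and the initial state is the smallest one. Hence $\mathcal J_i[\tau]=\mathbb E_i[\tau]\le\mathbb E_i[\tau_i]$.

If $r$ is the last zero of $Y_i$ up to time $n$, then (5) and (6) give

$$\big(e^{-Y_i(n)},(e^{-W_{ij}(n)})_{j\ne i}\big)\le s^{\phi^*}(r,n).\tag{14}$$

Let $\rho$ be the last zero of $Y_i$ over all time. Since $Y_i(m)=0$ implies $Z_i(0,m)\le0$, we have $\mathbb P_i(\rho\ge n)\le C\kappa^n$.

Let $n$ be at least $(1-\epsilon)^{-2}$ times the maximum in the statement. If $\tau_i>n$ and $\rho=r\le\epsilon n$, then (14) shows that

$$Z_i(r,n)<b\le(1-\epsilon)I_i(n-r),$$

or that, for some $j$,

$$G_{ij}(r,n)<h+\log b\le(1-\epsilon)(I_i\wedge I_{ij})(n-r).$$

By Lemma 3(b) and a union bound over $r$, $\mathbb P_i(\tau_i>n)\le Ce^{-\gamma n}$. Summing over $n$ proves the first bound, and hence $\mathcal J_i[\tau]\le Cb$.

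Now assume (3), and let $\zeta=\max_jZ_{ij}(0,\rho)^+$. By the Cauchy–Schwarz inequality,

$$\mathbb E_i\zeta\le\sum_{j\ne i}\sum_{n\ge1}\mathbb E_i[\ell_{ij}^+(n);\rho\ge n]\le C.$$

Since $Z_i(0,\rho)\le0$, (7) gives $\phi^*\le e^\zeta s^{\phi^*}(0,\rho)$. Thus $s^{\phi^*}(\rho,n)\le s^{e^\zeta\phi^*}(0,n)$ for $n\ge\rho$. With $N=N_i(\phi^*)$, (14) and Lemma 4(a) yield

$$\tau_i\le\rho+N+\Lambda_i(N)+2\zeta/\mu+1.$$

Taking expectations proves the second bound.

*(ii)* Conditioning on the first observation gives

$$V_i(\phi)=1+\mathbb E_i\big[V_i(s^\phi(0,1));\ s^\phi(0,1)\not\le q\big].$$

A replacement only decreases $V_i(s^{(i)})$. Hence $(n\wedge T)+V_i(s^{(i)})\mathbb 1\{T>n\}$, evaluated after step 3 at times $n\ge\nu$, is a $\mathbb P_{\nu,i}$-supermartingale. After step 3 we always have $V_i(s^{(i)})\le\bar v_i$, so $\mathcal J_i[T]\le\bar v_i$.

All restart vectors are at most $b\mathbf 1$, so $\bar v_i\le Cb$ by Lemma 4(c). It remains to compare $\bar v_i$ with $v_i$. We have $V_i(\mathbf 1)\le v_i$, and $V_i(\phi^{j,t,w_t^{ij}})\le v_i+1$ for $t<H$. Some $t$ has $1/\pi_t\ge H+1$, so monotonicity gives $V_i(\phi^{j,H,H+1})\le v_i+1$. Lemma 4(d) then gives $V_i(\phi^{j,H,b})\le v_i+C$. ∎

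## Appendix D: Proof of Theorem 2

Write $(T,D)$ for either procedure, and $S(n)=\mathbb P_\infty(T>n)$.

**Common estimates.** An alarm for $i$ at time $n$ requires $Z_i(k,n)\ge b$ for some $k<n$ in the Damped Matrix CuSum. In the equalized procedure it requires $Z_i(k,n)\ge b-t(k)\ge b/2$ for some $k<n$. In both cases $Y_i(n)\ge b/2$.

Apply Lemma 1 to $F_n=\sum_ie^{Y_i(n)/2}$, using (13), with $M=K/(1-\kappa)$ and $z=e^{b/4}$. For $h_0$ large, $p=Me^{-b/4}\le1/2$ and

$$\mathbb E_\infty[F_n\mid T>n]\le M,\qquad S(\nu-m)\le(1-p)^{-m}S(\nu).\tag{15}$$

Note that $e^{2t(k)}\le F_k$. If $T<\infty$ $\mathbb P_\infty$-a.s., Ville's inequality gives

$$1\le Ke^{-b}\sum_{k\ge0}\mathbb E_\infty[e^{t(k)};T>k]\le KMe^{-b}\,\mathbb E_\infty[T].$$

Otherwise $\mathbb E_\infty[T]=\infty$. This proves the false alarm bound.

Fix $i\ne j$ and $\nu$. We will use the following estimate twice. Let $N$ be a stopping time, and let $B_m\in\mathcal F_N$, $m\ge1$, be events on which $m<N<\infty$ and $Z_i(0,N)$ is finite. Suppose that, $\mathbb P_i$-a.s. on their union, $N\le\Lambda_i(0)+Cb$ and

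$$\Sigma:=\sum_m\mathbb 1_{B_m}e^{-Z_i(0,m)-Z_{ij}(m,N)}\le x.$$

The $m$th exponential is the likelihood ratio of $\mathbb P_{m,j}$ to $\mathbb P_i$ at time $N$. By (15),

$$\sum_{m=1}^\nu S(\nu-m)\,\mathbb P_{m,j}(B_m)\le S(\nu)\,\mathbb E_i[(1-p)^{-N}\Sigma]\le Cx\,S(\nu).\tag{16}$$

The last step uses that $pb$ is bounded and that, for $h_0$ large, $\mathbb E_ie^{2p\Lambda_i(0)}\le C$ by Lemma 3(b).

**The Damped Matrix CuSum.** On $\{T=n>\nu,D=i\}$, let $k<n$ be the last time at which $W_{ij}=-\log b$. Unrolling (5),

$$be^{-Z_{ij}(k,n)}+\sum_{m=k+1}^ne^{-Y_i(m)-Z_{ij}(m,n)}=e^{-W_{ij}(n)}\le e^{-h}.\tag{17}$$

If $k\ge\nu$, then $T>k$ and $Z_{ij}(k,n)\ge h+\log b$. By Ville's inequality and Lemma 2, this case has $\mathbb P_{\nu,j}$-probability at most

$$\frac{e^{-h}}b\sum_{k\ge\nu}\mathbb P_{\nu,j}(T>k)\le\frac{e^{-h}}b\,\mathcal J_j[T]\,S(\nu)\le Ce^{-h}S(\nu).$$

If $k<\nu$, let $r\le k$ be the last zero of $Y_i$ before $n$, and put $m=\nu-r$. At time $r$, the statistic $Y_i$ and all the $W_{il}$ are at their initial values. The data after $r$ have law $\mathbb P_{m,j}$ and are independent of $\{T>r\}$. They lie in the event

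$$B_m=\{m<\tau_i<\infty,\ \ Y_i>0\text{ on }[1,\tau_i],\ \ W_{ij}>-\log b\text{ on }[m,\tau_i]\}.$$

This case therefore has probability at most the left side of (16), with $N=\tau_i$. On $B_m$ we have $Y_i=Z_i(0,\cdot)$ up to $\tau_i$, so (17) gives $\Sigma\le e^{-h}$. Also $\tau_i\le N_i(\phi^*)\le\Lambda_i(0)+Cb$ there, by (14) and Lemma 4(c). So (16) bounds this case by $Ce^{-h}S(\nu)$.

**The equalized procedure.** On $\{T=n>\nu,D=i\}$, let $k<n$ be the last time at which $s^{(i)}$ was initialized or replaced. Then $n-k$ is the value of $N_i(\phi^{(i)}(k))$ computed from the data after $k$.

Suppose first that $k=\nu-m<\nu$. Fix the leader and the level $t$ at time $k$. They determine the restart vector $\phi$, which has $\phi_0\ge e^{-t}$. By (15), $\mathbb P_\infty(T>k,t(k)=t)\le Me^{-2t}S(k)$. Apply (16) with $N=N_i(\phi)$ and $B_m=\{m<N<\infty\}$. By (7) we may take $x=e^{t-h}$. Summing over leaders and levels bounds this case by

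$$C\sum_{t\ge0}e^{-2t}e^{t-h}S(\nu)\le Ce^{-h}S(\nu).$$

If $k\ge\nu$, then $\phi^{(i)}_j(k)e^{-Z_{ij}(k,n)}\le e^{-h}$. By Ville's inequality, this case has probability at most

$$e^{-h}S(\nu)\ \mathbb E_{\nu,j}\Big[\sum_{k=\nu}^{T-1}1/\phi_j^{(i)}(k)\ \Big|\ T>\nu\Big].$$

It remains to bound the last expectation. Let $\Delta_j=Y_j-\max_{l\ne j}Y_l$. We have $Y_j(n)\ge Y_j(k)+Z_j(k,n)$ and $Y_l(n)\le Y_l(k)+\max_{k\le m\le n}Z_l(m,n)$. Consequently,

$$\Delta_j(n)\ge\Delta_j(k)+\Gamma_j(k,n),\qquad n\ge k\ge\nu.$$

There are three kinds of terms.

- *The leader is not $j$.* Then $\Delta(k)\le-\Delta_j(k)$, so $1/\phi_j^{(i)}(k)\le e^{t(k)}\le e^{-\Delta_j(k)/2}\le F_\nu e^{-\Gamma_j(\nu,k)/2}$. By (15) and Lemma 3(a), these terms contribute at most $C$.
- *The leader is $j$ and the level is $t<H$.* Then $\Delta_j(k)\in[4t,4t+4)$. By Lemma 3(c), these terms contribute at most $C\sum_{t<H}1/w_t^{ij}\le2C$.
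- *The leader is $j$ and the level is $H$.* These terms contribute at most $\mathcal J_j[T]/b\le C$.

For both procedures, summing over $i\ne j$ completes the proof. ∎

## Appendix E: Proof of Theorem 3

Let $(T,D)\in\mathcal C(\alpha,\beta)$ with $J=\mathcal J_i[T]<\infty$. On $\{T>k\}$ we have $\mathbb P_{k,i}(T\le k+\lceil2J\rceil\mid\mathcal F_k)\ge1/2$. By absolute continuity, the corresponding $\mathbb P_\infty$-probability is bounded below by a positive number, uniformly in $k$ and in the past. Hence $E:=\mathbb E_\infty[T]=\sum_kS(k)$ is finite, where $S(k)=\mathbb P_\infty(T>k)$.

**Step 1: the least favorable weights.** We choose $j\ne i$ and a probability vector $\pi$ on $\{0,\dots,H\}$ such that

$$V_i(\phi^{j,t,1/\pi_t})\ge v_i-C\quad\text{whenever }\pi_t>0.\tag{18}$$

Let $h_1$ be a constant, fixed in Step 3. If $h<h_1$, then $v_i\le V_i((H+1)\mathbf 1)\le V_i(\mathbf 1)+C$ by Lemma 4(b). In this case we take any $j$ and the point mass at $0$.

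If $h\ge h_1$, let $j$ attain the maximum in (8), and set

$$p_t=\inf\{p\in(0,1]:V_i(\phi^{j,t,1/p})\le v_i-1\},$$

with $p_t=1$ if the set is empty. The Wald bound preceding (9) shows that $p_t>0$. If $\sum_tp_t<1$, a probability vector strictly above $(p_t)$ would contradict (8). Thus $\pi_t=p_t/\sum_{t'}p_{t'}$ satisfies $\pi_t\le p_t$, and $V_i(\phi^{j,t,2/\pi_t})>v_i-1$. Lemma 4(b) gives (18).

**Step 2: the evidence available after one change.** For $k<T$, let

$$U_k=\frac{e^{-Z_i(k,T)}}\alpha+\frac{\mathbb 1\{D=i\}}\beta\sum_{l\ne i}\sum_{m=k}^{T-1}e^{-Z_i(k,m)-Z_{il}(m,T)}.$$

We claim that

$$\sum_k\mathbb E_{k,i}[U_k^{1/4};T>k]\le CE.\tag{19}$$

Put $R_l=\sum_{m<T}e^{Z_l(m,T)}$. For $\mathcal F_T$-measurable $\Psi\ge0$,

$$\sum_k\mathbb E_{k,l}[\Psi;k<T<\infty]=\mathbb E_\infty[\Psi R_l].$$

In particular, (2) gives $\mathbb E_\infty[R_l;D=i]\le\beta E$ for $l\ne i$. Now $U_k\le\Theta O_k$, where

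$$\Theta=\frac{\alpha^{-1}+\beta^{-1}\mathbb 1\{D=i\}\sum_{l\ne i}R_l}{R_i},\qquad O_k=R_ie^{-Z_i(k,T)}\le\sum_{m<k}e^{Z_i(m,k)}+\sum_{m\ge k}e^{-Z_i(k,m)}.$$

The identity above and $E\ge1/\alpha$ give $\sum_k\mathbb E_{k,i}[\Theta;T>k]\le KE$. Also,

$$\sum_k\mathbb E_{k,i}[\sqrt{O_k};T>k]\le\sum_{m<k}S(m)\kappa^{k-m}+\sum_{k\le m}S(k)\kappa^{m-k}\le\frac{2E}{1-\kappa}.$$

Since $(\Theta O_k)^{1/4}\le1+\Theta+\sqrt{O_k}$, (19) follows.

**Step 3: two changes.** For an integer $L$ fixed below, let $r(t)=\lfloor t/L\rfloor$ and $k=\nu+r(t)$. Under $\mathbb P^{\nu,t}$, the density is $f$ up to $\nu$, is $g_j$ on $(\nu,k]$, and is $g_i$ after $k$. Define a probability measure $\mathsf Q$ on triples $(\nu,t,X)$, with expectation $\mathsf E$, by

$$\mathsf Q(\nu,t,dX)=E^{-1}\pi_t\,\mathbb 1\{T>\nu\}\,\mathbb P^{\nu,t}(dX).$$

Let $\mathcal G=\{T>k,\ Z_j(\nu,k)\le t/4\}$. If $\pi$ is the point mass at $0$, then $\mathsf Q(\mathcal G)=1$.

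In general, Markov's inequality gives $\mathbb P_j(Z_j(0,r(t))>t/4)\le4\mathbb E_j[\ell_j^+(1)]/L$. To bound the probability of stopping by time $k$, split that event into three parts: $D\ne j$; $D=j$ and $Z_{ji}(\nu,T)\le h/2$; and $Z_{ji}(\nu,T)>h/2$. Use (2) on the first part, a change of measure to $\mathbb P_{\nu,i}$ and (2) on the second, and Markov's inequality with $r(t)\le h/(2L)$ on the third. This gives

$$\mathbb P_{\nu,j}(T\le k\mid T>\nu)\le\beta+e^{h/2}\beta+\mathbb E_j[\ell_{ji}^+(1)]/L.$$

Since $\beta=e^{A-h}$, we can fix $L$ and $h_1$ so that $\mathsf Q(\mathcal G)\ge1/2$ for $h\ge h_1$.

On $\mathcal G$ we have $d\mathbb P^{\nu,t}/d\mathbb P_{k,i}=e^{Z_j(\nu,k)}\le e^{t/4}$. Summing over $\nu$ for each $t$, we deduce from (19) and (2) that

$$\mathsf E[(e^{-t}U_k)^{1/4};\mathcal G]\le C,\qquad\mathsf Q(\{D\ne i\}\cap\mathcal G\mid t)\le e^{t/4}\beta\le Ce^{-h/2}.\tag{20}$$

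**Step 4: the additional evidence against $g_j$.** On $\{T>k\}$, let

$$U'=\frac{\mathbb 1\{D=i\}\,e^{-Z_{ij}(k,T)}}{\beta\pi_t},\qquad\Pi=\sum_{t':\,\nu+r(t')<T}\pi_{t'}e^{Z_{ij}(\nu+r(t'),T)}.$$

Then $U'=\Theta'O'$, with $\Theta'=\mathbb 1\{D=i\}/(\beta\Pi)$ and $O'=\Pi e^{-Z_{ij}(k,T)}/\pi_t$. Changing measure to $\mathbb P_{\nu,j}$ and summing over $t$ cancels $\Pi$, so

$$\mathsf E[\Theta';T>k]\le\frac1{\beta E}\sum_\nu\mathbb P_{\nu,j}(D=i,\nu<T<\infty)\le1.$$

Write $k'=\nu+r(t')$. The term $t'$ in $O'$ is $\pi_{t'}/\pi_t$ times $e^{Z_{ij}(k',k)}$ if $k'\le k$, and times $e^{-Z_{ij}(k,k')}$ if $k'>k$. The data involved have density $g_j$ in the first case and $g_i$ in the second. Hence

$$\mathsf E[\sqrt{O'};T>k]\le\sum_{t,t'}\sqrt{\pi_t\pi_{t'}}\,\kappa^{|r(t)-r(t')|}\le\frac{2L}{1-\kappa},$$

where we used $2\sqrt{\pi_t\pi_{t'}}\le\pi_t+\pi_{t'}$. As in Step 2, $\mathsf E[(U')^{1/4};T>k]\le C$. Together with (20), this shows that

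$$\eta=\log(1+e^{-t}U_k+U')\quad\text{satisfies}\quad\mathsf E[\eta;\mathcal G]\le C.$$

**Step 5: comparison with the one-sided test.** On $\mathcal G$, let $\phi=\phi^{j,t,1/\pi_t}$ and $s=s^\phi(k,T)$. Let $\chi=\sup_{n\ge k}(-\Gamma_i(k,n))\ge0$, which has conditional mean at most $C$ by Lemma 3(a). By (7), we always have $s_0\le\alpha e^\eta$. We look for $\xi\ge0$ with $s\le e^\xi q$.

On $\{D\ne i\}$, (11) gives $s\le\pi_t^{-1}e^\chi\mathbf 1$. We may therefore take $\xi=A+\eta+\chi+h+\log(1/\pi_t)$. By (20), the last two terms contribute at most $Ce^{-h/2}(h+\log(H+1))\le C$ to $\mathsf E[\xi;\mathcal G]$.

On $\{D=i\}$, (7) gives $s_l\le\beta e^\eta+s_0$ for all $l\in[K]\setminus\{i\}$. With $x=(\log(s_0/\beta))^+$, we may take $\xi=A+\log2+\eta+x$. If $\alpha\le\beta$, then $x\le\eta$.

If $\alpha>\beta$, the term $l=j$, $m=T-1$ of $U_k$ shows that $s_0e^{\ell_j(T)}\le\beta e^\eta$. Thus $x\le\eta+\ell_j^-(T)$, so either $x\le2\eta$ or $0<x\le2\ell_j^-(T)$. Also $x\le h+\chi$. With $y=|\log\beta|-t$, it follows that

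$$x\le2\eta+\chi+\sum_{n>k}(h\wedge2\ell_j^-(n))\,\mathbb 1\{0<y-Z_i(k,n)\le2\ell_j^-(n)\}.$$

Given $X_n$, the indicator confines $Z_i(k,n-1)$ to an interval of length $2\ell_j^-(n)$. The observation $X_n$ is independent of $Z_i(k,n-1)$, and its law does not depend on $n$. By Lemma 3(c), the sum has conditional mean at most $C\mathcal R$.

In all cases, $\mathsf E[\xi;\mathcal G]\le C(1+\mathcal R)$.

The event $\mathcal G$ is determined by $\nu$, $t$ and $\mathcal F_k$. Given these, the later data are i.i.d. with density $g_i$. Moreover, $T-k$ has conditional mean at most $J$, because $\mathbb P^{\nu,t}\ll\mathbb P_{k,i}$. Apply Lemma 4(a) conditionally, with $\sigma=T-k$, and integrate over $\mathcal G$. By (18),

$$(v_i-C)\,\mathsf Q(\mathcal G)\le J\,\mathsf Q(\mathcal G)+C(1+\mathcal R).$$

Since $\mathsf Q(\mathcal G)\ge1/2$, the theorem follows. ∎

## Appendix F: Proof of Theorem 6

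By Lemma 2(i), Lemma 4(d), Lemma 4(b) and (9),

$$\mathcal J_i[\tau]\le V_i(\phi^*)+C\le V_i(1,h,\dots,h)+C\le V_i(\mathbf 1)+C\log h\le v_i+C\log h.$$

Theorem 3 now gives the first claim. Theorem 3 and (9) also give the lower bounds in (i) and (ii). It remains to bound $V_i(\phi^*)$ from above. In the rest of the proof, constants may also depend on the gap between $\lambda$ and $1$.

We use three classical facts about a random walk with positive mean and finite variance:

- Its expected overshoot over a positive level is bounded uniformly in the level [19].
- Its ascending ladder epochs have finite second moment [20].
- Its all-time minimum is integrable [21].

In case (i), let $(Z,I,x)=(Z_i,I_i,b)$. In case (ii), let $j^*$ be the minimizing index and $(Z,I,x)=(Z_{ij^*},I_i^*,h+\log b)$. In case (ii) we have $I_i^*<I_i$ and $\log b=\log h+O(1)$.

Let $n_0=x/I$ and $\sigma=\inf\{n:Z(0,n)\ge x\}$. By Wald's identity and [19], $n_0\le\mathbb E_i\sigma\le n_0+C$. Call a requirement, indexed by the time $n$, *harmless* if the last time $\Theta$ at which it fails satisfies $\mathbb E_i(\Theta-\sigma)^+\le C$. It suffices to show that each coordinate of the requirement $s^{\phi^*}(0,n)\le q$ is harmless, since then $V_i(\phi^*)\le n_0+C$.

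Let $Z'$ be a process from Lemma 3(b), with rate $I'$. Call the requirement $Z'(0,n)\ge y$ *slack* if $y\le(1-2\delta)I'n_0$ for a fixed $\delta>0$. Lemma 3(b) then gives $\mathbb E_i(\Theta-(1-\delta)n_0)^+\le C$. Kolmogorov's inequality gives $\mathbb P_i(\sigma\le(1-\delta)n_0)\le C/n_0$. Hence slack requirements are harmless.

Below, $s_j$ stands for $s_j^{\phi^*}(0,n)$, and all processes are evaluated at $(0,n)$ unless indicated otherwise. By (7), $s_j\le be^{-G_{ij}}$ and $s_j\le be^{-Z_{ij}}+e^{-G_{ij}}$.

*Case (i).* Coordinate $0$ holds after $\sigma+\Lambda_i(\sigma)$. If $I_{ij}\le I_i$, then $G_{ij}\ge h+\log b$ is slack. If $I_{ij}>I_i$, then $Z_{ij}\ge h+\log(2b)$ is slack, and it remains to treat $G_{ij}\ge h+\log2$.

Let $d=(I_{ij}-I_i)/2$. The walk with steps $-\ell_j-d$ has mean $d>0$, and its ladder epochs split the data into i.i.d. blocks. By [20] and Wald's second identity, the block sums of $\ell_i$ have finite variance. Let $\sigma_j\ge\sigma$ be the first ladder epoch at which $Z_i\ge b$. By [19] and Wald's identity, $\mathbb E_i\sigma_j\le n_0+C$.

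At that time, $Z_j(m,\sigma_j)\le-d(\sigma_j-m)$ for all $m\le\sigma_j$. Therefore

$$e^{-G_{ij}(0,\sigma_j)}=e^{-Z_i(0,\sigma_j)}\sum_{m\le\sigma_j}e^{Z_j(m,\sigma_j)}\le Ce^{-b}\le Ce^{-h}.$$

By (12), the requirement holds after $\sigma_j+\Lambda_i(\sigma_j)+C$, so it is harmless.

*Case (ii).* The requirement $Z_i\ge b$ is slack. So is $G_{ij}\ge h+\log b$ for $j\ne j^*$, because $I_i\wedge I_{ij}>I_i^*$. For $j^*$, (7) gives

$$s_{j^*}\le be^{-Z_{ij^*}}\,\Xi,\qquad\Xi=\sum_{m\ge0}e^{-Z_{j^*}(0,m)}\ge1.$$

This coordinate therefore holds after $\sigma+\Lambda_i(\sigma)+2(\log\Xi)/\mu$. Under $\mathbb P_i$, the walk $Z_{j^*}$ has mean $2d:=I_i-I_i^*>0$. Hence $\log\Xi\le C+\sup_m(dm-Z_{j^*}(0,m))$, which is integrable by [21]. ∎
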